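# Dark Photon Oscillations between Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that light in an optical fiber oscillates into dark photons with a mass splitting linear in the kinetic mixing $\varepsilon$. We solve the problem with the dark photon left unconfined, and obtain the dispersion relation of the axisymmetric modes of a conducting tube to all orders in $\varepsilon$. The linear splitting is absent. A single guide shows only a phase shift and a leakage, both of order $\varepsilon^2$ up to a logarithm. An oscillation does occur between two parallel, light-tight guides. It is phase matched for all dark photon masses $m$ below the mode cutoff at once, so the signal amplitude grows linearly with length and no mass scan is needed. We project that three pairs of room-temperature, 100 m millimeter-wave guides reach $\varepsilon m<10^{-13}$ eV for $m=15$–$120\ \mu$eV, against about $10^{-12}$ eV from the Sun. Near 30 meV, a pair of 1 km hollow-core fibers reaches $\varepsilon\simeq3\times10^{-10}$ with phase trimming and $3\times10^{-9}$ without it. The ALPS II limit is $2\times10^{-7}$.

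## Introduction

The dark photon (DP) is the gauge boson of a hidden $U(1)$ that mixes kinetically with electromagnetism [1,2]. It is a dark matter candidate, but it can also be sought without any assumption about its abundance [3]. Below an eV, searches for solar DPs require $\varepsilon m\lesssim10^{-12}$ eV [4], and red dwarf cooling now gives a somewhat stronger bound [5]. Below $10^{-4}$ eV, the CMB spectrum requires $\varepsilon\lesssim{\rm few}\times10^{-8}$ [6].

Laboratory searches shine light through a wall (LSW). ALPS II finds $\varepsilon<2.0\times10^{-7}$ and plans a further gain of two orders of magnitude [7]. Microwave cavities [8,9] do better below about $10\ \mu$eV, and thin-wall and sub-THz extensions have been proposed [10]. In a collinear experiment the photon and the DP slip out of phase, so the single-pass amplitude through the wall never exceeds $4\varepsilon^2$. Phase plates can undo the slip near a chosen mass [11].

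Tian, Wang, Yang and Zhu [12] proposed using the cutoff frequency $m_\xi$ of a guided mode as a photon mass. Their two-state model gives a splitting $m^2(1\pm\varepsilon)$ at $m_\xi=m$. They project that optical time-domain reflectometry (OTDR) could then improve existing limits by up to seven orders of magnitude.

Related work concerns axions. Dvali, Zell and Zhang [13] showed that a solid fiber gives only a phase shift, and that plane-wave estimates for hollow-core fibers [14] miss the role of the transverse size. Yavuz and Inbar [15] proposed generating axions in one fiber and detecting them in a neighboring one. They use four-wave mixing and scan the mass with the laser frequencies.

In this Letter we first show that the oscillation of Ref. [12] does not occur, because the emitted DPs leave the guide. We then turn this loss into a signal. The DPs keep the longitudinal momentum of the guided mode whatever their mass, so an identical guide placed alongside reabsorbs them in phase along its whole length. The side-by-side layout is that of Ref. [15], but here the process is linear, needs no auxiliary beams, and covers about an octave in mass at a time.

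## Dark Photon Propagation and Oscillation

We start from

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14F'_{\mu\nu}F'^{\mu\nu}-\tfrac{\varepsilon}{2}F_{\mu\nu}F'^{\mu\nu}+\tfrac12m^2A'_\mu A'^\mu-J_\mu A^\mu . \tag{1}
$$

After diagonalization, matter couples to $A-\varepsilon A'$. A factor $(1-\varepsilon^2)^{-1/2}$ is absorbed into $\varepsilon$ and $m$. At frequency $\omega$, the electric field acting on matter is exactly

$$
\mathbf E=i\omega\Big(1+\frac{\nabla\nabla}{\omega^2}\Big)\big(G_0+\varepsilon^2G_m\big)*\mathbf J,
\qquad G_\mu(R)=\frac{e^{iR\sqrt{\omega^2-\mu^2}}}{4\pi R}. \tag{2}
$$

A mode $\propto e^{ikz}$ with $k^2=\omega^2-m_\xi^2$ couples to DPs of transverse momentum $q$, where

$$
q^2=\omega^2-k^2-m^2=m_\xi^2-m^2 . \tag{3}
$$

The DPs therefore form a continuum, and $m=m_\xi$ is its threshold.

Consider a thin, perfectly conducting tube of radius $a$, and write $\kappa^2=\omega^2-k^2$ and $q^2=\kappa^2-m^2$. To all orders in $\varepsilon$, its axisymmetric modes obey

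$$
J_\nu(\kappa a)H_\nu(\kappa a)+\varepsilon^2J_\nu(qa)H_\nu(qa)=0 . \tag{4}
$$

Here $H_\nu\equiv H_\nu^{(1)}$, with $\nu=0$ for TM$_{0n}$ and $\nu=1$ for TE$_{0n}$. This and the following results are derived in the supplemental material.

At $\varepsilon=0$, $m_\xi a$ is a zero of $J_\nu$. Away from threshold, mixing shifts $k$ by

$$
C_{11}=\frac{i\pi}{2}\,\varepsilon^2\,\frac{m_\xi^2}{k}\,J_\nu(qa)H_\nu(qa). \tag{5}
$$

For $m>m_\xi$ the shift is real. For $m<m_\xi$ the power leaks at the rate

$$
\Gamma=2\,{\rm Im}\,C_{11}=\pi\varepsilon^2\frac{m_\xi^2}{k}J_\nu(qa)^2\le\pi\varepsilon^2\frac{m_\xi^2}{k}. \tag{6}
$$

Exactly at $m=m_\xi$, Eq. (4) gives $m_\xi^2-\kappa^2\simeq w\,\varepsilon^2m^2$. For TE modes $w=1$, and for TM modes $w\simeq\ln(1/\varepsilon^2)$. No root is displaced by $\varepsilon m^2$. The two-state splitting would require a DP confined to the guide.

A solid fiber has no threshold at all. Its guided modes have $k\ge n_{\rm cl}\,\omega>\omega$, even at modal cutoff, where $n_{\rm cl}$ is the cladding index. Hence $q^2<0$ for every mass, and mixing changes only the phase, as found for axions in Ref. [13].

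The sensitivity of Ref. [12] changes accordingly. For its best parameters, its phase formula gives $\varepsilon\simeq4\times10^{-19}$. With the same parameters, the same detectable power change and lossless walls, Eq. (6) requires $\varepsilon\gtrsim4\times10^{-11}$.

Now place a second, identical guide parallel to the first, with the axes a distance $b>2a$ apart and opaque material between them. DP exchange couples the two modes with strength

$$
C_{21}=\frac{i\pi}{2}\,\varepsilon^2\,\frac{m_\xi^2}{k}\,J_\nu(qa)^2H_0(qb). \tag{7}
$$

The case $\nu=0$ also describes the fundamental mode of a hollow-core fiber with the standard Bessel profile [16]. If power $P_0$ enters guide 1, and $\beta$ is the ordinary amplitude attenuation, then

$$
P_1=P_0e^{-(2\beta+\Gamma)z}\,|\cos C_{21}z|^2,\qquad
P_2=P_0e^{-(2\beta+\Gamma)z}\,|\sin C_{21}z|^2 . \tag{8}
$$

For $m>m_\xi$, $C_{21}$ is real and $\Gamma=0$, so the light oscillates completely from one guide to the other. This coupling falls exponentially with the gap. For $m<m_\xi$ the exchange is damped by leakage, but it falls only as $b^{-1/2}$.

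In practice $|C_{21}|L\ll1$ for guides of length $L$. The amplitude $t$ that appears in guide 2, with $P_2=|t|^2P_0$, is then

$$
\boxed{\;|t|=\varepsilon^2\,\mathcal G\,\frac{m_\xi^2L}{k}\,e^{-\beta L},\qquad
\mathcal G=\frac\pi2\big|J_\nu(qa)^2H_0(qb)\big|\;} \tag{9}
$$

Equation (9) is our main result. It holds at order $\varepsilon^2$ when $L$ greatly exceeds $Z=kb/q$, the distance a DP advances while crossing the gap.

The mass enters only through the smooth factor $\mathcal G$. Changing $m$ changes the angle at which the DPs travel, but it does not change $k$. The collinear bound $4\varepsilon^2$ is thus replaced by an amplitude that grows with $L$ until ordinary loss sets in. Table I shows the mass dependence.

**Table I.** The factor $\mathcal G$ for the two setups below.

| $m/m_\xi$ | 0.5 | 0.7 | 0.8 | 0.9 | 0.99 |
|---|---|---|---|---|---|
| TE$_{01}$, $b=2.2a$ | 0.021 | 0.094 | 0.16 | 0.22 | 0.076 |
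| Fiber, $a=15\ \mu$m, $b=250\ \mu$m | 0.0066 | 0.035 | 0.075 | 0.17 | 0.50 |

## Expected Sensitivity

We propose to drive one of two straight, separately shielded guides and to look for light at the far end of the other. We consider two setups, each run for $10^6$ s, and neither uses a resonator.

- **Millimeter-wave guides.** Two copper tubes carry the low-loss TE$_{01}$ mode at 100 GHz. A 100 kW gyrotron drives the first. The second is read out coherently, with a system temperature of 500 K. A signal-to-noise ratio of 5 corresponds to $|t|=5.9\times10^{-16}$.

- **Hollow-core fibers.** Two metal-clad fibers with a loss of 0.2 dB/km operate at 1064 nm with $P_0=1$ kW. Delivery of 2 kW over 2.45 km, at 0.175 dB/km, has been demonstrated [17]. The photon counter has efficiency 0.8 and a dark rate of $10^{-5}\,{\rm s}^{-1}$, comparable to Ref. [18]. Ten signal counts correspond to $|t|=4.8\times10^{-14}$.

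Real guides differ slightly, which produces a relative phase $\varphi(z)$. The length $L$ in the prefactor of Eq. (9) is then replaced by $L_{\rm eff}=|\int_0^Le^{i\varphi}dz|$. There are two ways to control this.

If the phase is trimmed to an rms spread $\sigma_\varphi$, then

$$
L_{\rm eff}\ge L\,(1-\sigma_\varphi^2/2). \tag{10}
$$

A spread of 0.5 rad costs at most 7% in $\varepsilon$.

If the phase is not trimmed, let $D$ be the rms value of $d\varphi/dz$. Sweep a uniform offset $\Delta$ in $k_1-k_2$ over $[-2D,2D]$, for example with the gas pressure in one core. For every disorder profile with $DL\ge61$, the average over the sweep satisfies

$$
\big\langle L_{\rm eff}^2\big\rangle\ge L/D . \tag{11}
$$

For the fibers we take $D=10\ {\rm m}^{-1}$, equivalent to a 0.23% rms difference in core radius. The reach depends on this choice only as $D^{1/4}$.

**Table II.** Projected reach at $m=0.9\,m_\xi$. At other masses it scales as $\mathcal G^{-1/2}$.

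| Setup | $a$ | $L$ | $m$ | $\lvert t\rvert/\varepsilon^2$ | $\varepsilon$ |
|---|---|---|---|---|---|
| Copper, matched | 25 mm | 100 m | 27 $\mu$eV | $2.4\times10^2$ | $1.6\times10^{-9}$ |
| Copper, matched | 12.5 mm | 100 m | 54 $\mu$eV | $9.4\times10^2$ | $7.9\times10^{-10}$ |
| Copper, matched | 6.25 mm | 100 m | 109 $\mu$eV | $3.0\times10^3$ | $4.5\times10^{-10}$ |
| Copper, matched | 25 mm | 1 km | 27 $\mu$eV | $2.3\times10^3$ | $5.0\times10^{-10}$ |
| Fiber, swept | 15 $\mu$m | 1 km | 28 meV | $7.1\times10^3$ | $2.6\times10^{-9}$ |
| Fiber, matched | 15 $\mu$m | 10 m | 28 meV | $7.2\times10^3$ | $2.6\times10^{-9}$ |
| Fiber, matched | 15 $\mu$m | 1 km | 28 meV | $7.1\times10^5$ | $2.6\times10^{-10}$ |
| Fiber, matched | 15 $\mu$m | 10 km | 28 meV | $5.7\times10^6$ | $9.2\times10^{-11}$ |

The three 100 m copper pairs together cover $15$–$120\ \mu$eV with $\varepsilon m\simeq(4$–$9)\times10^{-14}$ eV. This is up to about an order of magnitude beyond the astrophysical and cosmological limits quoted above [4–6]. Resonator proposals [10] also target this region, and we do not claim to exceed their projections.

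The fibers cover $16$–$31$ meV. At 28 meV, the untrimmed 1 km pair would improve on the ALPS II limit by a factor of about 80. The matched 1 km and 10 km pairs would improve on it by about 800 and 2000, and would also pass the planned ALPS II sensitivity. They do not reach the stellar bounds at this mass.

These projections require an isolation of 305 dB for the copper guides and 266 dB for the fibers. The walls are hundreds of skin depths thick or more, so the joints and ends set the leakage. Detuning a matched pair by $\Delta=2\pi/L$ removes the DP signal without changing the shielding, which provides a null test. The matched fiber rows also need phase trimming about every 10 cm, which has not been demonstrated.

## Conclusions

We have treated photon–DP mixing in a waveguide without confining the DP. The exact relation (4) excludes the single-guide oscillation of Ref. [12], and its projected reach near 1 eV does not survive.

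The oscillation appears instead between two guides. Momentum conservation along the axis matches its phase for all masses below cutoff, giving an LSW amplitude proportional to length. Under the stated assumptions, millimeter-wave guides would probe unexcluded parameter space, and hollow-core fibers would improve laboratory limits by two to three orders of magnitude. The main experimental tasks are isolation and phase control.

---

# Supplemental material: Dark Photon Oscillations between Waveguides

We derive the results of the Letter in order. Fields vary as $e^{-i\omega t}$, and matter is linear, reciprocal and nonmagnetic.

## Maxwell's Equations and the Modes of a Single Guide

In the mass basis and Lorenz gauge,

$$
\Box A^\mu=J^\mu,\qquad(\Box+m^2)A'^\mu=-\varepsilon J^\mu ,
$$

where $\partial\cdot A'=0$ follows from current conservation. The potential acting on matter is therefore

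$$
\mathcal A^\mu=A^\mu-\varepsilon A'^\mu=(G_0+\varepsilon^2G_m)*J^\mu .
$$

Using $\mathbf E=i\omega\boldsymbol{\mathcal A}-\nabla\mathcal A^0$ and $\nabla\cdot\mathbf J=i\omega\rho$ gives Eq. (2).

For sources $\propto e^{ikz}$, the DP propagator reduces to

$$
g(r)=\int d\zeta\,e^{-ik\zeta}\,G_m\big(\sqrt{r^2+\zeta^2}\big)=\frac i4H_0(qr). \tag{S.1}
$$

For $q^2<0$ this equals $K_0(|q|r)/2\pi$. The photon propagator is the same with $q\to\kappa$.

Take a wall current $\delta(r-a)e^{ikz}$, directed along $\hat{\mathbf z}$ for $\nu=0$ or along $\hat{\boldsymbol\phi}$ for $\nu=1$. By Graf's addition theorem, the potential points in the same direction and has the radial profile

$$
\mathcal A(r)=\frac{i\pi a}{2}\Big[J_\nu(\kappa r_<)H_\nu(\kappa r_>)+\varepsilon^2J_\nu(qr_<)H_\nu(qr_>)\Big], \tag{S.2}
$$

where $r_<=\min(r,a)$ and $r_>=\max(r,a)$. The only tangential field is $E_z=i\kappa^2\mathcal A/\omega$ for $\nu=0$, and $E_\phi=i\omega\mathcal A$ for $\nu=1$. It must vanish at $r=a$, which is Eq. (4).

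The Wronskian is $J_\nu H_\nu'-J_\nu'H_\nu=2i/(\pi x)$. Near a zero $m_\xi a$ of $J_\nu$, it gives

$$
J_\nu(\kappa a)H_\nu(\kappa a)\simeq-\frac{i}{\pi}\,\frac{\kappa^2-m_\xi^2}{m_\xi^2}.
$$

Equation (4) then becomes

$$
\kappa^2-m_\xi^2\simeq-i\pi\varepsilon^2m_\xi^2\,J_\nu(qa)H_\nu(qa). \tag{S.3}
$$

Since $\delta k=-\delta\kappa^2/2k$, Eqs. (5) and (6) follow.

At $m=m_\xi$ we have $q^2=\kappa^2-m_\xi^2$. For small argument,

$$
J_1H_1\to-\frac i\pi,\qquad J_0H_0\to\frac i\pi\ln\Big(-\frac{q^2a^2e^{2\gamma}}{4}\Big),
$$

where $\gamma$ is Euler's constant. Setting $q^2=-w\varepsilon^2m^2$ in Eq. (S.3) gives

$$
w=1\quad({\rm TE}),\qquad we^w=\frac{4e^{-2\gamma}}{(\varepsilon ma)^2}\quad({\rm TM}). \tag{S.4}
$$

For TM$_{01}$ and $\varepsilon=10^{-12}$, $w\simeq50$. A root with $|q^2|\sim\varepsilon m^2$ is impossible at small $\varepsilon$. It would make the left side of Eq. (S.3) of order $\varepsilon$ and the right side at most of order $\varepsilon^2\ln(1/\varepsilon)$.

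## Dark Photon Exchange between Two Guides

**Transmission amplitude.** Write $\mathbf J=\sigma(\mathbf x)\mathbf E$. At $\varepsilon=0$, let $\mathbf J_1$ be the current when unit power enters guide 1. Let $\mathbf E_2$ and $\mathbf J_2=\sigma\mathbf E_2$ be the field and current when unit power enters guide 2 from the detector end. The shielding makes $t$ vanish at this order.

At order $\varepsilon^2$, Eq. (2) adds the field

$$
\mathbf E_d=i\omega\varepsilon^2(1+\nabla\nabla/\omega^2)\,G_m*\mathbf J_1 .
$$

This acts in the ordinary Maxwell equations as an impressed current $\sigma\mathbf E_d$. By Lorentz reciprocity [19], an impressed current $\mathbf J_{\rm imp}$ sends the amplitude $-\frac14\int\mathbf E_2\cdot\mathbf J_{\rm imp}$ to the detector. Integrating by parts, we find

$$
t=-\frac14\int\mathbf J_2\cdot\mathbf E_d
=-\frac{i\omega\varepsilon^2}{4}\iint\big[\mathbf J_2(\mathbf x)\cdot\mathbf J_1(\mathbf x')+\rho_2(\mathbf x)\rho_1(\mathbf x')\big]\,G_m(|\mathbf x-\mathbf x'|). \tag{S.5}
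$$

This is the guided-wave analogue of the cavity overlap of Ref. [8], and it includes all three DP polarizations. Only the mode currents enter, so the shield and supports do not affect it.

For weak loss, let $(\mathbf j_i,\varrho_i)$ be the transverse profiles of the current and charge of the forward modes. Then

$$
(\mathbf J_1,\rho_1)=(\mathbf j_1,\varrho_1)\,e^{(ik-\beta)z},\qquad
(\mathbf J_2,\rho_2)=(-\mathbf j_2^*,\varrho_2^*)\,e^{(ik-\beta)(L-z)},
$$

the second being the time-reversed mode. For $\beta Z\ll1$, the longitudinal integrals in Eq. (S.5) reduce to

$$
\int_0^L\!\!\int_0^Lh(z-z')\,dz\,dz'=L\,g(r)-\int\min(|\zeta|,L)\,h(\zeta)\,d\zeta,
$$

where $h$ is the integrand of Eq. (S.1).

For real $q$, the phase of $h$ has one stationary point, at $\zeta=kr/q\simeq Z$. Stationary phase gives $O(Zg)$ for the last integral, and the remaining oscillatory part is $O(k/q^2)$. For $qb\gtrsim1$ both are corrections of relative size $Z/L$. Currents localized at the ends likewise carry no factor of $L$. Hence $t=iC_{21}L\,e^{(ik-\beta)L}$, with

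$$
C_{ij}=\frac{\omega\varepsilon^2}{4}\iint d^2x\,d^2x'\,\big[\mathbf j_i^*(\mathbf x)\cdot\mathbf j_j(\mathbf x')-\varrho_i^*(\mathbf x)\varrho_j(\mathbf x')\big]\,g(|\mathbf x-\mathbf x'|). \tag{S.6}
$$

**Circular guides.** For TE$_{0n}$, the field is $E_\phi=e_0J_1(m_\xi r)$. Unit power means $(k/2\omega)\,e_0^2\,\pi a^2J_0(m_\xi a)^2=1$. The surface current has magnitude $|H_z(a)|=e_0m_\xi|J_0(m_\xi a)|/\omega$, and there is no surface charge.

For TM$_{0n}$, the field is $E_z=e_0J_0(m_\xi r)$. Unit power means $(k\omega/2m_\xi^2)\,e_0^2\,\pi a^2J_1(m_\xi a)^2=1$. The surface current is $j_s=e_0\omega|J_1(m_\xi a)|/m_\xi$, and the surface charge is $\varrho_s=kj_s/\omega$.

In both cases,

$$
|j_s|^2-|\varrho_s|^2=\frac{2m_\xi^2}{\pi a^2k\omega}. \tag{S.7}
$$

For $i=j$, Eq. (S.2) shows that the double integral over the wall gives $i\pi^2a^2J_\nu(qa)H_\nu(qa)$. Equation (S.6) then reproduces Eq. (5), an independent check on the normalization.

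For $i\ne j$, the DP potential outside tube 1 is $(i\pi a/2)J_\nu(qa)H_\nu(qr_1)$ per unit surface current. The average of $H_0(qr_1)$ over a circle of radius $r_2<b$ about axis 2 is $H_0(qb)J_0(qr_2)$. For $\nu=0$, the integral around wall 2 is therefore $2\pi aJ_0(qa)H_0(qb)$.

For $\nu=1$, the curl of $H_1(qr_1)\hat{\boldsymbol\phi}_1$ is $qH_0(qr_1)\hat{\mathbf z}$. Stokes' theorem gives

$$
\oint_2H_1(qr_1)\,\hat{\boldsymbol\phi}_1\cdot d\mathbf l=qH_0(qb)\int_0^aJ_0(qr)\,2\pi r\,dr=2\pi aJ_1(qa)H_0(qb).
$$

Combining these integrals with Eqs. (S.6) and (S.7) proves Eq. (7).

**Oscillation.** Applying the result to slices longer than $Z$ and shorter than $1/|C_{ij}|$ gives the coupled-mode equations

$$
\frac{dc_1}{dz}=(ik-\beta+iC_{11})\,c_1+iC_{21}\,c_2,\qquad(1\leftrightarrow2). \tag{S.8}
$$

The combinations $c_1\pm c_2$ propagate with wave numbers $k+i\beta+C_{11}\pm C_{21}$, which yields Eq. (8). The TM$_{1n}$ modes are degenerate with TE$_{0n}$, but they decouple in Eq. (S.6) because their current is purely axial and TE$_{0n}$ carries no charge.

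**Arbitrary cross sections.** For any guide with currents of bounded extent, the only singularity of Eq. (S.6) at $q=0$ is the logarithm in $g$. For a solid fiber $g$ is real and symmetric, so $C_{11}$ is real.

For real $q$, take the transverse Fourier transform of the mode at momentum $\mathbf p=(\mathbf q,k)$, so that $p^2=\omega^2-m^2$. Split it into parts perpendicular ($T$) and parallel ($L$) to $\mathbf p$. The equation $\nabla\times\nabla\times\mathbf E-\omega^2\mathbf E=i\omega\mathbf J$ gives

$$
i\omega\tilde{\mathbf j}_T=-m^2\tilde{\mathbf E}_T,\qquad i\omega\tilde j_L=-\omega^2\tilde E_L,\qquad\tilde\varrho=p\,\tilde j_L/\omega .
$$

Therefore

$$
|\tilde{\mathbf j}|^2-|\tilde\varrho|^2=\frac{m^4}{\omega^2}|\tilde{\mathbf E}_T|^2+m^2|\tilde E_L|^2 . \tag{S.9}
$$

Since ${\rm Im}\,g=J_0(qr)/4$, the leakage rate is $\omega\varepsilon^2/8$ times the average of Eq. (S.9) over the direction of $\mathbf q$. In a hollow conductor of area $S$, the Cauchy–Schwarz inequality gives $|\tilde{\mathbf E}|^2\le S\int|\mathbf E|^2=2S\omega/k$. For any shape, then,

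$$
\Gamma\le\frac{\varepsilon^2m^2\omega^2S}{4k}. \tag{S.10}
$$

For two identical guides in each other's far zone, $g\simeq\frac i4H_0(qb)\,e^{i\mathbf q\cdot(\mathbf x-\mathbf x')}$. Here $\mathbf q$ points from guide 1 to guide 2, and positions are measured from the respective axes. Both terms of Eq. (S.9) are nonnegative, so in this limit

$$
|C_{21}|\ge\frac{\varepsilon^2m^4}{16\,\omega}\,|\tilde{\mathbf E}_T(\mathbf q)|^2\,|H_0(qb)|. \tag{S.11}
$$

The coupling of a real fiber can thus be calibrated from the far-field pattern of its mode.

For the projections we model the mode by $E=e_0J_0(m_\xi r)$ for $r<a$ and zero outside [16], polarized perpendicular to the plane of the pair. Then

$$
m^2\tilde E_T=2\pi a\,e_0m_\xi J_1(m_\xi a)J_0(qa),\qquad\frac{k}{2\omega}\,e_0^2\,\pi a^2J_1(m_\xi a)^2=1 .
$$

The right side of Eq. (S.11) becomes the modulus of Eq. (7) with $\nu=0$.

## Fourier Analysis of Phase Errors and the Detection Threshold

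Suppose the imperfections are small and vary slowly over $Z$. They then multiply the integrand along the guide by $e^{i\varphi(z)}$. A difference in radius contributes $d\varphi/dz=(m_\xi^2/k)(a_1-a_2)/a$. Variations in spacing and gentle bends in the plane of the pair also enter $\varphi$.

Equation (10) follows from $\cos x\ge1-x^2/2$, applied to the deviation of $\varphi$ from its mean.

To prove Eq. (11), define

$$
f(\Delta)=\int_0^Le^{i(\varphi+\Delta z)}dz,\qquad D^2=\frac1L\int_0^L\varphi'^2\,dz .
$$

Parseval's theorem gives $\int|f|^2d\Delta=2\pi L$. Integration by parts gives

$$
f(\Delta)=\Big[\frac{e^{i(\varphi+\Delta z)}}{i\Delta}\Big]_0^L-\frac1\Delta\int_0^L\varphi'\,e^{i(\varphi+\Delta z)}dz .
$$

On $|\Delta|>2D$, the first term has $L^2$ norm at most $2/\sqrt D$. By Parseval's theorem, the second has norm at most $\sqrt{2\pi L}/2$. Subtracting this tail from the total, we obtain

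$$
\frac1{4D}\int_{-2D}^{2D}|f|^2d\Delta\ge\frac{\pi L}{2D}\left[1-\Big(\frac12+\sqrt{\frac{2}{\pi DL}}\Big)^2\right]. \tag{S.12}
$$

For $DL\ge61$ the bracket exceeds $2/\pi$, which proves Eq. (11). No statistical assumption about the disorder is needed. For the fibers, the sweep corresponds to about $\pm13$ mbar of air.

For coherent readout over a time $\tau$, with the phases of both guides tracked, the signal-to-noise ratio is $|t|^2P_0\tau/(k_BT_{\rm sys})$. For photon counting with efficiency $\eta$, the number of signal counts is $\eta|t|^2P_0\tau/\omega$, to be compared with 10 dark counts. These expressions give the two thresholds used in the Letter.

The TE$_{01}$ attenuation is $\beta=\delta\,m_\xi^2/(2ak)$ [19], with skin depth $\delta=0.209\ \mu$m for copper at 100 GHz. Table II follows from Eqs. (9) and (11), with the inputs below and $\mathcal G=0.216$ (copper) or $0.166$ (fiber).

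| $a$ | $m_\xi$ | $m_\xi^2/k$ (m$^{-1}$) | $\beta$ (m$^{-1}$) | $Z$ (m) |
|---|---|---|---|---|
| 25 mm | 30.2 $\mu$eV | 11.2 | $4.7\times10^{-5}$ | 1.7 |
| 12.5 mm | 60.5 $\mu$eV | 45.3 | $3.8\times10^{-4}$ | 0.43 |
| 6.25 mm | 121 $\mu$eV | 188 | $3.1\times10^{-3}$ | 0.10 |
| 15 $\mu$m | 31.6 meV | 4350 | $2.3\times10^{-5}$ | 0.021 |

In every row of Table II, $Z/L<0.02$.

Finally, we give the comparison with Ref. [12], for $L=10^5$ m, $\lambda=1\ \mu$m and fractional linewidth $\zeta=10^{-11}$. For $\varepsilon\ll\zeta$, its averaged phase is $\sqrt2\,\pi\varepsilon L/(\lambda\sqrt\zeta)$. Its criterion, a phase of $0.02\pi$, then gives $\varepsilon\simeq4\times10^{-19}$.

That criterion corresponds to a fractional power change $\sin^2(0.01\pi)\simeq10^{-3}$. Half a linewidth above cutoff, $k=m\sqrt\zeta$, and Eq. (6) gives

$$
\Gamma L\le\frac{\pi\varepsilon^2mL}{\sqrt\zeta}\simeq6\times10^{17}\,\varepsilon^2 .
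$$

The same power change therefore requires $\varepsilon\gtrsim4\times10^{-11}$.
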